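# A short self-contained proof of the Poon–Wade criterion for generalized contact structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poon and Wade proved that the bundles $L$ and $L^*$ of a generalized contact structure form a Lie bialgebroid if and only if $d\eta$ has type $(1,1)$. Their proof quotes the Nijenhuis-tensor criterion for Dirac structures and the Liu–Weinstein–Xu theorem on Manin triples. We give a proof that quotes neither and uses only linear algebra and Cartan's calculus. It consists of two identities. The first computes the bracket on $L^*$. The second writes the differential of $L^*$ as a commutator, so that the bialgebroid condition becomes the Jacobi identity for three linear operators.

## 1. Introduction

### The theorem

Let $M$ be a manifold, let $\mathbb T=(TM\oplus T^*M)_{\mathbb C}$, and let $\rho:\mathbb T\to TM_{\mathbb C}$ be the projection. We use the pairing
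$$\langle X+\alpha,\,Y+\beta\rangle=\alpha(Y)+\beta(X).$$
This is twice the pairing of [PW]; the factor does not affect the theorem. A subbundle of $\mathbb T$ is *involutive* if its sections are closed under the Courant bracket.

A *generalized almost contact structure* on an odd-dimensional $M$ is represented by a vector field $F$, a 1-form $\eta$, and a skew-adjoint endomorphism $\Phi$ of $TM\oplus T^*M$, all real, such that
$$\eta(F)=1,\qquad \Phi F=\Phi\eta=0,\qquad \Phi^2x=-x+\langle\eta,x\rangle F+\langle F,x\rangle\eta .$$
Let $E$ and $\bar E$ be the $+i$ and $-i$ eigenbundles of $\Phi$, and put
$$L=\mathbb CF\oplus E,\qquad L^*=\mathbb C\eta\oplus\bar E,\qquad K=(\ker\eta\oplus\ker F)_{\mathbb C}.$$
The structure is a *generalized contact structure* if $L$ is involutive. The form $d\eta$ has *type $(1,1)$* with respect to $\Phi$ on $K$ if the 2-form $d\eta(\rho\,\cdot,\rho\,\cdot)$ vanishes on $E\times E$ and on $\bar E\times\bar E$.

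Let $A$ and $B$ be Lie algebroids in duality, and write $\rho$ for the anchors. The differential $d_*$ of $B$ acts on $\Gamma(\wedge^\bullet A)$. For $a\in\Gamma(A)$ and $x,y\in\Gamma(B)$ it is given by
$$(d_*a)(x,y)=\rho(x)\langle a,y\rangle-\rho(y)\langle a,x\rangle-\langle a,[x,y]\rangle. \tag{1}$$
Sections of $A$ act on $\Gamma(\wedge^2A)$ by $[a,b\wedge c]=[a,b]\wedge c+b\wedge[a,c]$. The pair $(A,B)$ is a *Lie bialgebroid* [MX] if
$$d_*[a,b]=[a,d_*b]-[b,d_*a]\qquad\text{for all }a,b\in\Gamma(A). \tag{2}$$
This is the definition used in [PW]. The appendix also verifies the formulation in all degrees.

**Theorem.** *For a generalized contact structure, the following are equivalent.*

- **(a)** *$d\eta$ has type $(1,1)$.*
- **(b)** *$L^*$ is involutive.*
- **(c)** *With the Courant bracket and the anchor $\rho$, the pair $(L,L^*)$ is a Lie bialgebroid.*
- **(d)** *The space of vector fields $\rho(\Gamma(L^*))$ is closed under the Lie bracket.*

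The equivalence of (a) and (c) is the main theorem of Poon and Wade [PW, Theorem 2.7], which they prove by way of (b). Condition (d) is a by-product of our proof.

### Previous proofs

The proof in [PW] has three parts.

1. The bundles $L$ and $L^*$ are shown to be isotropic by expanding $\Phi$ into its tensor components [PW, Lemma 2.3]. Sekiya [Se] replaced this by a short eigenvalue argument, which we also use.
2. The Nijenhuis operator on $L^*$ is split into components and computed [PW, Proposition 2.6]. That this operator is an alternating tensor which detects involutivity is quoted from [LWX] and [Gu].
3. The implication (b)⇒(c) is quoted from Liu, Weinstein and Xu [LWX, Theorem 2.6]. Their proof rests on a long computation of the Jacobi anomaly on $A\oplus A^*$ [LWX, §§3, 5].

The correspondence used in part 3 has later treatments, through graded symplectic manifolds by Roytenberg [Ro] and through Dirac generating operators by Chen and Stiénon [CS]. Each first constructs an auxiliary structure that encodes the bracket.

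Other characterizations of (b) were given by Gomez and Talvacchia [GT], Aldi and Grandini [AG], and Vaisman [Va]; see [Pa] for a recent account of the subject. The para-contact analogue of the theorem [SS, Theorem 4.2] is proved by the same three steps, with the same quoted results. The simplest earlier proof I know is therefore that of [PW] with Sekiya's improvement.

### What is new

The contribution is the proof.

- Part 2 is replaced by the single expansion (4) below. No Nijenhuis operator, tensoriality statement or decomposition of $\wedge^3L$ is needed.
- Part 3 is replaced by the identity $(d_*a)^\sharp=[D_a,P]$, where $D_a$ is bracketing with $a$ and $P$ is the projection onto $L$. This identity is a three-line computation, and (2) follows from it in one line. No Jacobi anomaly, supermanifold or spinor appears.
- The "only if" direction becomes a Frobenius argument that uses only the anchor. It shows that when (a) fails, *no* bracket makes $L^*$ a Lie algebroid with anchor $\rho$.

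The idea behind the commutator identity is Drinfeld's observation that the cobracket of the double of a Lie bialgebra is the coboundary of the canonical element [Dr]. I have not seen it used in this way for algebroids, though it may be known to experts. The use of $\bar L$ in (4) is taken from [PW].

## 2. Preliminaries

The facts in this section are standard. We prove them so that the argument depends on no cited result.

### Linear algebra

The null vectors $F$ and $\eta$ span a nondegenerate plane killed by $\Phi$. Its orthogonal complement is $K$. Since $\Phi$ is skew, it preserves $K$, and $\Phi^2=-1$ there. Hence $K=E\oplus\bar E$. For $u,v\in E$,
$$0=\langle\Phi u,v\rangle+\langle u,\Phi v\rangle=2i\langle u,v\rangle,$$
so $E$ and $\bar E$ are isotropic. Thus $L$ and $L^*$ are complementary isotropic subbundles of $\mathbb T$. In particular, the pairing puts them in duality, and $(L^*)^\perp=L^*$.

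Note that $\eta$ vanishes on $\rho(L^*)=\rho(\bar E)$. Since $d\eta$ is real,
$$d\eta\text{ has type }(1,1)\iff d\eta(U,V)=0\ \text{ for all }U,V\in\rho(\Gamma(L^*)). \tag{3}$$

### The Dorfman bracket

For $x=X+\alpha$ and $y=Y+\beta$ in $\Gamma(\mathbb T)$, put
$$D_xy=[x,y]=[X,Y]+\mathcal L_X\beta-\iota_Yd\alpha .$$
The Courant bracket is $[x,y]-\tfrac12d\langle x,y\rangle$. The two brackets therefore agree on every isotropic subbundle, and we use only $[x,y]$. For linear operators, square brackets denote the commutator.

From the formula, $\rho[x,y]=[\rho x,\rho y]$ and $[x,fy]=f[x,y]+(\rho(x)f)y$. Moreover,
$$[x,y]+[y,x]=d\langle x,y\rangle, \tag{D1}$$
$$\rho(x)\langle y,z\rangle=\langle[x,y],z\rangle+\langle y,[x,z]\rangle, \tag{D2}$$
$$[D_x,D_y]=D_{[x,y]}. \tag{D3}$$

Indeed, (D1) is Cartan's formula. For the other two, write $D_x=\mathcal L_X-(d\alpha)^\flat$, where $\omega^\flat(Y+\beta)=\iota_Y\omega$ for a 2-form $\omega$. Then (D2) holds because $\mathcal L_X$ obeys the product rule and $\omega^\flat$ is skew-adjoint. Since $[\mathcal L_X,\omega^\flat]=(\mathcal L_X\omega)^\flat$ and $\omega_1^\flat\omega_2^\flat=0$, both sides of (D3) equal $\mathcal L_{[X,Y]}-(\mathcal L_Xd\beta-\mathcal L_Yd\alpha)^\flat$.

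On an involutive isotropic subbundle, (D1) gives skew-symmetry and (D3) gives the Jacobi identity. Such a subbundle is therefore a Lie algebroid with anchor $\rho$.

## 3. Proof of the theorem

### (c) ⇒ (d) ⇒ (a)

The anchor preserves brackets, so (c) implies (d).

Assume (d), and let $U,V\in\rho(\Gamma(L^*))$. Then $\eta$ vanishes on $U$, $V$ and $[U,V]$. Hence $d\eta(U,V)=-\eta([U,V])=0$, which is (a) by (3).

### (a) ⇒ (b)

Take three sections
$$x=u+f\eta,\qquad y=v+g\eta,\qquad z=w+h\eta$$
of $L^*$, where $u,v,w\in\Gamma(\bar E)$ have vector parts $U,V,W$. Since $\eta$ vanishes on $U,V,W$, the definition of the bracket gives
$$[x,y]=[u,v]+\iota_Ud(g\eta)-\iota_Vd(f\eta).$$
The bundle $\bar L\supset\bar E$ is involutive and isotropic, being the conjugate of $L$. So $\langle[u,v],w\rangle=0$. Also $\langle[u,v],\eta\rangle=\eta([U,V])=-d\eta(U,V)$. Pairing with $z$ therefore gives
$$\boxed{\ \langle[x,y],z\rangle=-f\,d\eta(V,W)-g\,d\eta(W,U)-h\,d\eta(U,V).\ } \tag{4}$$
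Under (a) the right side vanishes, by (3). Hence $[x,y]$ is a section of $(L^*)^\perp=L^*$.

### (b) ⇒ (c)

Both $L$ and $L^*$ are now Lie algebroids, and it remains to prove (2). Below, $a,b,c$ are sections of $L$.

Regard $\Lambda\in\Gamma(\wedge^2L)$ as an endomorphism $\Lambda^\sharp$ of $\mathbb T$, by
$$(b\wedge c)^\sharp x=\langle b,x\rangle c-\langle c,x\rangle b .$$
Then $\Lambda^\sharp$ kills $L$, takes values in $L$, and satisfies $\langle\Lambda^\sharp x,y\rangle=\Lambda(x,y)$ for $x,y\in L^*$. In particular, it determines $\Lambda$.

By (D2), the commutator of $D_a$ with the operator $\langle b,\cdot\rangle c$ is $\langle[a,b],\cdot\rangle c+\langle b,\cdot\rangle[a,c]$. Hence
$$[a,\Lambda]^\sharp=[D_a,\Lambda^\sharp]. \tag{5}$$

Let $P$ be the projection of $\mathbb T$ onto $L$ along $L^*$. We claim that
$$\boxed{\ (d_*a)^\sharp=[D_a,P].\ } \tag{6}$$
Because $D_a$ preserves $\Gamma(L)$, both sides kill $\Gamma(L)$ and take values in $\Gamma(L)$. It is therefore enough to apply them to $x\in\Gamma(L^*)$ and pair with $y\in\Gamma(L^*)$:
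$$
\begin{aligned}
(d_*a)(x,y)&=\big\langle[x,a]-d\langle a,x\rangle,\;y\big\rangle &&\text{by (1) and (D2)}\\
&=-\langle D_ax,y\rangle &&\text{by (D1)}\\
&=\langle[D_a,P]x,y\rangle &&\text{since }Px=0\text{ and }L^*\text{ is isotropic.}
\end{aligned}
$$
This proves (6).

Now (6), (D3), the Jacobi identity for commutators, and (5) give
$$(d_*[a,b])^\sharp=[[D_a,D_b],P]=[D_a,[D_b,P]]-[D_b,[D_a,P]]=\big([a,d_*b]-[b,d_*a]\big)^\sharp .$$
This is (2), and the theorem is proved. ∎

## 4. Remarks

1. Formula (4) holds for every generalized contact structure, whether or not (a) holds. Its right side is $-(F\wedge\rho^*d\eta)(x,y,z)$. After halving the pairing, it is the obstruction formula $\mathrm{Nij}=-\frac12F\wedge(\rho^*d\eta)^{(2,0)}$ of [PW, Proposition 2.6].

2. Any Lie algebroid structure on $L^*$ with anchor $\rho$ gives (d), whatever its bracket. This is the strengthening of the "only if" direction stated in the introduction. No constant-rank assumption on $\rho(L^*)$ is needed.

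3. The proof of (b)⇒(c) uses only that $L$ and $L^*$ are complementary, isotropic and involutive. So it also proves (2) with their roles exchanged.

## Appendix. Compatibility in all degrees

Following [KS], some authors define a Lie bialgebroid by requiring $d_*$ to be a derivation of the Schouten bracket on all of $\Gamma(\wedge^\bullet L)$. This also follows from (6), by the usual reduction to generators.

For $\Lambda$ and $\Xi$ of degrees $p$ and $q$, our conventions are that $[\Lambda,\cdot]$ is a derivation of the wedge product of degree $p-1$, that $[\Xi,\Lambda]=-(-1)^{(p-1)(q-1)}[\Lambda,\Xi]$, and that $[a,f]=\rho(a)f$. They give $[\Lambda,f]=-\Lambda^\sharp df$ when $p=2$. We must show that
$$C(\Lambda,\Xi)=d_*[\Lambda,\Xi]-[d_*\Lambda,\Xi]-(-1)^{p-1}[\Lambda,d_*\Xi]$$
vanishes.

The operator $C(\Lambda,\cdot)$ is a graded derivation of the wedge product, because it is the graded commutator of $d_*$ and $[\Lambda,\cdot]$, minus $[d_*\Lambda,\cdot]$. Also $C(\Xi,\Lambda)=-(-1)^{(p-1)(q-1)}C(\Lambda,\Xi)$. So it suffices to treat $(p,q)=(1,1)$, $(1,0)$ and $(0,0)$.

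The first case is (2). For the other two, note that $d_*f=P\,df$ and $D_a\,df=d(\rho(a)f)$. By (6),
$$C(a,f)=PD_a\,df+(d_*a)^\sharp df-D_aP\,df=0.$$
Since $L$, $L^*$ and $T^*M_{\mathbb C}$ are isotropic,
$$C(f,g)=-\langle P\,df,dg\rangle-\langle df,P\,dg\rangle=-\langle df,dg\rangle=0.\qquad∎$$
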